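\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\HH}{H}
\newcommand\I{\mathcal{I}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\oS{\overline{S}}
\newcommand\hS{\widehat{\Sigma}}
\newcommand\cm[1]{\langle #1\rangle}

\title{A short proof of Putman's presentation of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Putman gave a presentation of the Torelli group in terms of separating twists, bounding pair maps, and commutators of simply intersecting pairs. We give a short proof of his theorem, for all genera $g\ge 2$ and up to two boundary components. The presented group is a central extension of the Torelli group. We show that the kernel is trivial using flips of triangulations and a Euclidean algorithm for cycles of dimension at most two.
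\end{abstract}

\section{Introduction}

Write $\Sigma_{g,n}$ for a compact oriented surface of genus $g$ with $n$ boundary components, omitting $n$ when it is $0$. The \emph{Torelli group} $\I_g$ consists of the elements of the mapping class group $\Mod(\Sigma_g)$ that act trivially on $\HH_1(\Sigma_g)$. Birman and Powell \cite{BirmanSiegel,Powell} found generators for it, and Putman \cite{Putman} found a complete set of relations that can be drawn on the surface. His presentation is the starting point of Kassabov and Putman's work on $\HH_2(\I_g)$ \cite{KP}. The purpose of this paper is to give a simpler proof of it.

\paragraph{Generators.}
Let $T_x$ be the right Dehn twist about a curve $x$. There are three kinds of generators.
\begin{enumerate}
\item \emph{Separating twists} $T_x$, where $x$ is nullhomologous.
\item \emph{Bounding pair maps} $T_{x,y}=T_xT_y^{-1}$, where $x$ and $y$ are disjoint, homologous and not isotopic. Both may be separating.
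\item \emph{Commutators of simply intersecting pairs} $C_{x,y}=[T_x,T_y]$, where $x$ and $y$ have geometric intersection number $2$ and algebraic intersection number $0$.
\end{enumerate}
As in \cite{Putman}, a generator is a mapping class, so different pairs of curves can name the same generator.

\paragraph{Relations.}
The \emph{formal relations} are the following.
\begin{align*}
&T_{x,y}=T_{y,x}^{-1},\qquad C_{x,y}=C_{y,x}^{-1},\qquad T_{x,y}T_{y,z}=T_{x,z}, \tag{F.1--3}\\
&T_{x,y}=T_xT_y^{-1}\quad\text{if $x$ and $y$ are nullhomologous}, \tag{F.4}\\
&T_{u,T_x^{-1}(y)}=C_{x,y}T_{u,y}\quad\text{if $u$ is disjoint from $x$}, \tag{F.5}\\
&tT_xt^{-1}=T_{t(x)},\qquad tT_{x,y}t^{-1}=T_{t(x),t(y)},\qquad tC_{x,y}t^{-1}=C_{t(x),t(y)}. \tag{F.6--8}
\end{align*}
Here $t$ is any generator, and a relation is imposed whenever its terms are generators. Four further families are recalled in \S\ref{sec:relations}. The \emph{lantern} and \emph{crossed lantern} relations (L) and (CL) come from pushing a subsurface around a triangle. The \emph{Witt--Hall} and \emph{commutator shuffle} relations (WH) and (CS) come from pushing one foot of a handle around commutators.

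\paragraph{Main theorem.}

\begin{theorem}[Putman]\label{thm:closed}
If $g\ge2$, then the above generators and the relations \textup{(F.1)--(F.8), (L), (CL), (WH), (CS)} form a presentation of $\I_g$.
\end{theorem}

We also prove the stronger form of this theorem that allows one or two boundary components (Theorem \ref{thm:main}). Like Putman, we induct on the genus, start from Mess's description of $\I_2$, and use an action on curves for the inductive step. Three changes make the proof short.
\begin{itemize}
\item We stay inside one presented group $\Gamma$ and use the fact that it is a central extension of the Torelli group. We never construct maps or exact sequences between presented groups, so no relations have to be lifted from one surface to another.
\item The pushing subgroups of $\Gamma$ are identified by flipping triangulations. This replaces calculations with generators of the mapping class group and with Tomaszewski's basis \cite{Tomaszewski} for the commutator subgroup of a free group.
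\item Putman enlarges the nonseparating curve complex until its quotient by $\I_g$ is $2$-connected. For a central extension it is enough that cycles of dimension at most $2$ in the quotient lift. The ordinary complex has this property, by one induction that covers genus $3$ along with all other genera.
\end{itemize}

\paragraph{History and comments.}
The only earlier proof we know is that of \cite{Putman}. Its connectivity argument has small gaps, which Br\"uck and Sroka \cite{BS} filled using Tits buildings and results of Church--Putman \cite{CP}. We use none of these connectivity results. From \cite{Putman} we take the definitions and the general plan, together with the idea of using a lantern to push a boundary component through a bounding pair. The results we quote are stated in \S\ref{sec:prelim}. Apart from the connectivity of the flip graph, they are of the kind already used in \cite{Putman}.

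Lemma \ref{lem:glue} is a homological variant of the main theorem of \cite{PutmanActions}. Lemma \ref{lem:cube} is in substance Whitehead's theorem on free crossed modules \cite{Whitehead} applied to a torus; see \cite{PutmanComm} for a related use of abelian covers. Presentations of surface groups by simple loops appear in \cite{Putman,Kobayashi}, and Morita--Penner \cite{MP} used flips to obtain a different presentation of the Torelli group. The division argument in \S\ref{sec:cycles} goes back to Maazen \cite{Maazen} and is also used in \cite{Putman,CP}. Our two kinds of cycles play the roles of Putman's simplices of types $\sigma$ and $\delta$, and the octahedra correspond to Gunnells's integral apartments \cite{Gunnells}.

\paragraph{Outline.}
Background and two lemmas are in \S\ref{sec:prelim}, and the non-formal relations are in \S\ref{sec:relations}. In \S\ref{sec:main} we deduce the theorem from four propositions, which are proved in \S\ref{sec:push} and \S\ref{sec:cycles}.

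\paragraph{Conventions and notation.}
Curves are simple, closed and essential, and are taken up to isotopy. A \emph{lantern} is a subsurface $\Sigma_{0,4}$ none of whose boundary curves bounds a disc. We set $T_{x,y}=1$ if $x$ and $y$ are isotopic. Loops are composed from left to right and maps from right to left. We write $[a,b]=a^{-1}b^{-1}ab$ and $a^b=b^{-1}ab$, and $G'$ is the commutator subgroup of $G$. Homology has integer coefficients.

\section{Preliminaries}\label{sec:prelim}

\subsection{Known results}

Let $S$ be a connected subsurface of a closed surface $\hS$. Homology classes of curves in $S$ are taken in $\hS$, and $\I(S)\subset\Mod(S)$ is the preimage of the Torelli group of $\hS$. We say that $S$ has \emph{type $(h,1)$} if $S\cong\Sigma_{h,1}$ and $\partial S$ bounds no disc. It has \emph{type $(h,2)$} if $S\cong\Sigma_{h,2}$ and its complement is connected. In both cases $\Mod(S)\to\Mod(\hS)$ is injective, with one exception: if the complement is an annulus with boundary $b\cup b'$, the kernel is generated by $T_bT_{b'}^{-1}$ \cite[Theorem 4.1]{PR}.

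\begin{theorem}[{\cite[Theorem 1.3]{CutPaste}}]\label{thm:gen}
If $S$ has positive genus, then $\I(S)$ is generated by twists about nullhomologous curves in $S$ and maps $T_xT_y^{-1}$ with $x,y$ disjoint homologous curves in $S$.
\end{theorem}

\begin{theorem}[Mess \cite{Mess}, Johnson \cite{JohnsonConj}]\label{thm:mess}
The group $\I_2$ has a free basis of separating twists that meets every $\I_2$-conjugacy class of separating twists.
\end{theorem}

\begin{theorem}[\cite{Hatcher}]\label{thm:flip}
Consider a closed surface with a marked point, or a surface with one boundary component and a marked point on it. Any two triangulations whose only vertex is the marked point are related by a sequence of flips.
\end{theorem}

In such a triangulation each triangle has three distinct sides. The edge created by a flip is the third side of a triangle whose other two sides were already present.

Let $X_h$ be the complex whose simplices are the systems of disjoint curves on $\Sigma_h$ with connected complement. For a lattice $M$ with an alternating form $\omega$, let $Y(M)$ be the complex whose vertices are the primitive vectors up to sign and whose simplices are the bases of isotropic summands. Taking homology classes defines a map $q\colon X_h\to Y(\HH_1(\Sigma_h))$ that is injective on each simplex.

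\begin{theorem}[{\cite[Theorem 1.1]{Harer}, \cite[Lemma 6.2]{CutPaste}}]\label{thm:complex}
For $h\geq3$, the complex $X_h$ is simply connected, and the simplices of $X_h$ over any given simplex of $Y(\HH_1(\Sigma_h))$ form a single $\I_h$-orbit.
\end{theorem}

\subsection{The Birman exact sequence}\label{sec:birman}

Let $b$ be a boundary component of $S$. Cap it with a disc centered at $*$ to obtain $\oS$, assume $\chi(\oS)<0$, and put $\pi=\pi_1(\oS,*)$. The kernel of $\Mod(S)\to\Mod(\oS)$ is the \emph{disc-pushing group}, a central extension of $\pi$ by $\langle T_b\rangle\cong\Z$ \cite{BirmanBraid,JohnsonFinite}. Thus pushing along $w\in\pi$ is defined up to a power of $T_b$. It acts on $\pi$ by $u\mapsto u^w$, and it reverses the order of products.

If $x$ is a simple loop, its two sides $x_1,x_2$ cobound a pair of pants with $b$. When they are suitably ordered, $\Push(x)=T_{x_1}T_{x_2}^{-1}$ pushes along $x$. Every pair of pants with $b$ as a boundary curve arises in this way.

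Suppose two systems of disjoint curves in $S$ become isotopic in $\oS$, with $*$ in corresponding complementary components. Following $*$ along the isotopy shows that they differ by a disc-pushing map.

\subsection{Two group-theoretic lemmas}

The first lemma concerns the following identity, which holds in any group:
\begin{equation}\label{eq:shuffle}
[x,y]^z=[z,x]\,[z,y]^x\,[x,y]\,[x,z]^y\,[y,z].
\end{equation}

\begin{lemma}\label{lem:cube}
Let $F$ be a free group with a finite basis $B$, acting on the right on a group $E$. Let $p\colon E\to F'$ be an equivariant surjective homomorphism with $e^{p(f)}=f^{-1}ef$ for all $e,f\in E$. For distinct $x,y\in B$, let $c(x,y)=c(y,x)^{-1}$ be a lift of $[x,y]$, and assume these lifts satisfy \eqref{eq:shuffle} for distinct $x,y,z\in B$. Then there is an equivariant homomorphism $s\colon F'\to E$ with $ps=\mathrm{id}$ and $s([x,y])=c(x,y)$.
\end{lemma}

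\begin{proof}
The kernel $Z$ of $p$ is central. Since $F'$ is free, $p$ has a homomorphic section $s_0$. For $w\in F$ put
\[ d(x,y,w)=c(x,y)^w\,s_0([x,y]^w)^{-1}\in Z. \]
Replacing $w$ by $wu$ with $u\in F'$ conjugates both factors by $s_0(u)$. So $d$ depends only on the class of $w$ in $F/F'=\Z^B$.

Give $\R^B$ its unit cube structure. The $1$-skeleton has fundamental group $F'$, and the loops $[x,y]^w$ go around the squares. Hence $d$ is a cellular $2$-cochain with values in $Z$. Applying $w$ to \eqref{eq:shuffle} gives
\[ d(x,y,zw)\,d(y,z,xw)\,d(z,x,yw)=d(x,y,w)\,d(y,z,w)\,d(z,x,w), \]
which says that $d$ is a cocycle. As $\R^B$ is contractible, $d$ is the coboundary of a $1$-cochain. Summing that cochain along loops gives a homomorphism $\eta\colon F'\to Z$ with $\eta([x,y]^w)=d(x,y,w)$. The section $s=\eta s_0$ sends $[x,y]^w$ to $c(x,y)^w$. These elements generate $F'$, so $s$ is equivariant.
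\end{proof}

\begin{lemma}\label{lem:glue}
Let a group $\Delta$ act on a simply connected simplicial complex $X$. Let $q\colon X\to Y$ be a simplicial map, injective on each simplex, such that the simplices over any given simplex of $Y$ form a single $\Delta$-orbit. Assume that $\HH_k(X)\to\HH_k(Y)$ is onto for $k=1,2$. Let $Z$ be a central subgroup of $\Delta$ acting trivially on $X$. Suppose $\Delta$ is generated by subgroups $\Delta_v$, indexed by the vertices of $X$, such that
\begin{enumerate}
\item $\Delta_{\delta v}=\delta\Delta_v\delta^{-1}$ for all $\delta\in\Delta$;
\item $\Stab(v)=Z\times\Delta_v$;
\item $\Stab(v)\cap\Stab(w)=Z\cdot(\Delta_v\cap\Delta_w)$ for every edge $\{v,w\}$.
\end{enumerate}
Then $Z=1$.
\end{lemma}

\begin{proof}
We build an invariant flat $Z$-bundle on $X$. Choose a vertex $u$ in each orbit, and map $\bigsqcup_u\Delta/\Delta_u$ to the vertex set by $\delta\Delta_u\mapsto\delta u$. The fiber $P_v$ over $v$ is a $Z$-torsor on which $\Delta_v$ acts trivially. For one edge $\{v,w\}$ in each orbit, choose a $Z$-equivariant bijection $P_v\to P_w$. By condition 3 it commutes with the stabilizer of the edge. These choices therefore extend to a $\Delta$-invariant parallel transport along all edges.

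The holonomy around an oriented triangle lies in $Z$ and depends only on the image of the triangle in $Y$. It defines a cochain $\kappa\in C^2(Y;Z)$. Choosing a point in each $P_v$ shows that $q^*\kappa$ is a coboundary. Since $3$-simplices lift and $\HH_2(X)\to\HH_2(Y)$ is onto, every $2$-cycle of $Y$ is the image of a $2$-cycle of $X$. So $\kappa$ vanishes on $2$-cycles. Also $\HH_1(Y)=0$, so $\kappa$ is the coboundary of a $1$-cochain on $Y$. Correcting the transport by this cochain makes it flat and keeps it invariant.

As $X$ is simply connected, the parallel sections form a $Z$-torsor. The action of $\Delta$ on this torsor is a homomorphism $\Delta\to Z$ that is the identity on $Z$. Each $\Delta_v$ fixes $P_v$ pointwise and hence fixes every parallel section. The $\Delta_v$ generate $\Delta$, so the homomorphism is trivial.
\end{proof}

\section{The non-formal relations}\label{sec:relations}

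We recall the remaining relations of \cite[\S3]{Putman} on a closed surface $\hS$.

\subsection{Lanterns and crossed lanterns}

Consider a lantern with boundary curves $b,x_1,x_2,x_3$, where $b$ is nullhomologous. Let $y_1,y_2,y_3$ be curves in it that pairwise meet twice, with $y_i$ cutting off $b$ and $x_i$. For a suitable numbering,
\[ T_{y_1,x_1}T_{y_2,x_2}T_{y_3,x_3}=T_b. \tag{L} \]

Now let $S$ have type $(h,1)$, with $h\ge2$ and boundary $b$. Let $x,y,z$ be the sides of a triangle in $\oS$ with all corners at $*$, oriented so that $xyz=1$. The corners can occur around $*$ in two cyclic orders. For one order no two sides cross. A neighborhood of the sides then meets $S$ in a lantern, and (L) says that $\Push(z)\Push(y)\Push(x)=T_b^{\pm1}$. For the other order any two sides cross, and the relation is
\[ \Push(z)\Push(y)\Push(x)=1. \tag{CL} \]
By (F.1), the direction in which we traverse the triangle does not matter.

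\subsection{Witt--Hall relations and commutator shuffles}\label{sec:wh}

Let $S$ have type $(h,2)$, with $h\ge1$ and boundary $b\cup b'$, and cap $b$. For each $u\in\pi'$, exactly one of the maps pushing along $u$ lies in $\I(S)$ \cite[Theorem 4.1]{CutPaste}. Call its inverse $\iota(u)$. Then $\iota\colon\pi'\to\I(S)$ is an injective homomorphism. It remains injective in $\Mod(\hS)$, since no nontrivial power of $T_bT_{b'}^{-1}$ dies when $b$ is capped.

A list of nontrivial elements of $\pi$ is \emph{good} if no two are equal or inverse and they are represented by simple loops that meet only at $*$. For a good pair $x,y$ we write $\iota([x,y])$ as a word $\cm{x,y}$ in the generators.
\begin{itemize}
\item Suppose $x$ and $y$ cross. Then $[x,y]$ is a simple loop bounding a one-holed torus. One of its sides is a nullhomologous curve $c$, and the other is a curve $c'$ homologous to $b$. The word is $(T_cT_{b,c'})^{\pm1}$.
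\item Suppose they do not cross. A neighborhood of $x\cup y$ meets $S$ in a lantern $N$ with $b\subset\partial N$. Up to twists about $\partial N$, the pushes along $x$ and $y$ are $T_k^{\pm1}$ and $T_l^{\pm1}$ for a simply intersecting pair $k,l$ in $N$. So $\iota([x,y])$ is conjugate to $C_{k,l}$ or $C_{l,k}$, and the word is a single generator. Reversing the construction, every $C_{k,l}$ whose curves lie in a lantern $N\subset S$ with $b\subset\partial N$ is such a word.
\end{itemize}
The commutator $[x,y]$ determines $x\wedge y\in\wedge^2\HH_1(\oS)$, and hence the algebraic intersection number, which tells us which case occurs. It follows that
\begin{equation}\label{eq:id}
\text{$\cm{x,y}$ depends only on the element $[x,y]\in\pi'$.}
\end{equation}
Also $\cm{y,x}=\cm{x,y}^{-1}$ by the formal relations. With $\cm{x,y}^w=\cm{x^w,y^w}$, the relations are
\begin{align*}
\cm{xy,z}&=\cm{x,z}^y\cm{y,z} &&\text{if $x,y,z$ and $xy,z$ are good},\tag{WH}\\
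\cm{x,y}^z&=\cm{z,x}\cm{z,y}^x\cm{x,y}\cm{x,z}^y\cm{y,z} &&\text{if $x,y,z$ is good}.\tag{CS}
\end{align*}
Putman's words are the inverses of ours, so his products appear in the opposite order. He transports these relations along every embedding of $\Sigma_{h,2}$ in $\hS$, deleting generators that become trivial. We will only need the embeddings of type $(h,2)$.

\section{The Main Theorem}\label{sec:main}

\subsection{The version with boundary}

Fix $\Sigma=\Sigma_{g,n}$ with $g\ge2$ and $n\le2$. Let $\hS=\Sigma$ if $n=0$, and otherwise form $\hS$ by gluing $\Sigma_{1,n}$ to $\Sigma$. Let $\Gamma$ be the group presented by the generators for $\hS$ whose curves lie in $\Sigma$ and by the relations for $\hS$ that involve only those generators. This is the group $\Gamma_{g,n}$ of \cite{Putman}. The case $n=0$ of the following is Theorem \ref{thm:closed}.

\begin{theorem}\label{thm:main}
The natural map $\phi\colon\Gamma\to\I(\Sigma)$ is an isomorphism.
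\end{theorem}

By Theorem \ref{thm:gen}, $\phi$ is onto. Let $A$ be its kernel. The group $\Mod(\Sigma)$ permutes the generators and the relations, so it acts on $\Gamma$. Relations (F.6--8) give
\begin{equation}\label{eq:conj}
\gamma\delta\gamma^{-1}=\phi(\gamma)\cdot\delta\qquad(\gamma,\delta\in\Gamma).
\end{equation}
In particular $A$ is central.

\begin{definition}
For a subsurface $S\subset\Sigma$, let $\Gamma(S)\subset\Gamma$ be generated by the separating twists and bounding pair maps whose curves lie in $S$. We call $S$ \emph{faithful} if $\Gamma(S)\cap A=1$.
\end{definition}

By \eqref{eq:conj}, a $\Mod(S)$-invariant subgroup of $\Gamma(S)$ is normal in $\Gamma(S)$.

\subsection{The proof of the Main Theorem}

We need four propositions. The first three are proved in \S\ref{sec:push} and the last in \S\ref{sec:cycles}.

\begin{proposition}\label{prop:disc}
Let $S\subset\Sigma$ have type $(h,1)$, with $h\ge2$ and boundary $b$. Let $K\subset\Gamma$ be generated by $T_b$ and the elements $\Push(x)$, where $x$ runs over the nontrivial simple loops. Then $\phi$ maps $K$ isomorphically onto the disc-pushing group.
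\end{proposition}

\begin{proposition}\label{prop:handle}
Let $h\geq2$. If all subsurfaces of $\Sigma$ of type $(h,1)$ are faithful, then so are all those of type $(h,2)$.
\end{proposition}

\begin{proposition}\label{prop:sip}
We have $\Gamma=\Gamma(\Sigma)$.
\end{proposition}

\begin{proposition}\label{prop:cycles}
For $h\ge3$ and $k=1,2$, the map $\HH_k(X_h)\to\HH_k(Y(\HH_1(\Sigma_h)))$ is onto.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove the following.

\begin{claim}
Let $h\ge2$. Let $S\subset\Sigma$ have type $(h,1)$, or let $S=\Sigma$ be closed of genus $h$. If $h\ge3$, assume that all subsurfaces of type $(h-1,2)$ are faithful. Then $S$ is faithful.
\end{claim}

Indeed, alternating the Claim with Proposition \ref{prop:handle} shows that subsurfaces of types $(2,1)$, $(2,2)$, $(3,1),\dots$ are faithful, and finally that $\Sigma$ is. Proposition \ref{prop:sip} then gives $A=1$.

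To prove the Claim, let $K$ be as in Proposition \ref{prop:disc}. If $S$ is closed, put $K=1$ and $\oS=S$ instead. The group $\Delta=\Gamma(S)/K$ surjects onto the Torelli group $\I_h$ of $\oS$ by Theorem \ref{thm:gen}. The kernel $Z$ is central, and by Proposition \ref{prop:disc} it is isomorphic to $\Gamma(S)\cap A$. We must show that $Z=1$.

\medskip\noindent\emph{Step 1: generators for $\Delta$.}
Let $t$ be a separating twist or a nonseparating bounding pair map on $\oS$. Drawing its curves in $S$ gives an element $[t]\in\Delta$. We check that this does not depend on the drawing. Two drawings differ by disc-pushing maps and by moving the disc across a curve. Disc-pushing maps act trivially on $\Delta$ by \eqref{eq:conj}. Moving the disc across $x$ replaces $x$ by a curve $x'$ with $T_{x,x'}\in K$, so it has no effect by (F.3) or (F.4).

A separating twist or bounding pair map in $S$ that dies in $\oS$ lies in $K$. Together with (F.4), this shows that the elements $[t]$ generate $\Delta$. If $\delta\in\Delta$ maps to $f\in\I_h$, then $\delta[t]\delta^{-1}=[ftf^{-1}]$.

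\medskip\noindent\emph{Step 2: the case $h=2$.}
Here every $t$ is a separating twist. Let $\Delta_0$ be generated by the $[t]$ with $t$ in the basis from Theorem \ref{thm:mess}. It maps isomorphically onto $\I_2$. Every $[t]$ is therefore conjugate by an element of $\Delta_0$ to a generator of $\Delta_0$. So $\Delta=\Delta_0$ and $Z=1$.

\medskip\noindent\emph{Step 3: the case $h\ge3$.}
We apply Lemma \ref{lem:glue} to the action of $\Delta$ on $X_h$. Its topological hypotheses are Theorem \ref{thm:complex} and Proposition \ref{prop:cycles}. Let $\Delta_v$ be generated by the $[t]$ whose curves are disjoint from $v$. These subgroups generate $\Delta$ and satisfy condition 1.

An element of $\I_h$ that fixes a vertex or an edge preserves the orientations of its curves. It thus comes from their complement, which is connected of positive genus. By Theorem \ref{thm:gen}, $\Delta_v$ surjects onto the stabilizer of $v$ in $\I_h$, and $\Delta_v\cap\Delta_w$ surjects onto the stabilizer of the edge $\{v,w\}$. It remains to show that $\Delta_v\cap Z=1$.

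Let $S'\subset S$ be the complement in $\oS$ of an annular neighborhood of $v$, chosen to contain the capping disc if there is one. Then $S'$ has type $(h-1,2)$, so it is faithful, and $\Delta_v$ is the image of $\Gamma(S')$. If $S$ is closed we are done. Otherwise let $v',v''$ be the boundary curves of $S'$, and suppose $\gamma\in\Gamma(S')$ maps into $Z$. Then $\phi(\gamma)$ lies in the kernel of $\Mod(S')\to\Mod(\oS)$, so it is a power of $T_{v',v''}$. By faithfulness $\gamma$ is the same power of the generator $T_{v',v''}$, which lies in $K$. Hence $\gamma$ is trivial in $\Delta$.
\end{proof}

\section{Pushing subgroups: the proofs of Propositions \ref{prop:disc}--\ref{prop:sip}}\label{sec:push}

\subsection{Pushing a subsurface}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
For a triangulation $\mathcal T$ of $\oS$ with the single vertex $*$, let $K_{\mathcal T}$ be generated by $T_b$ and the pushes along the edges. The element $T_b$ is central in $K_{\mathcal T}$. By (L) and (CL), the product of the pushes around any triangle is a power of $T_b$. The edges and triangles give a presentation of $\pi$, so $K_{\mathcal T}/\langle T_b\rangle$ maps isomorphically onto the disc-pushing group modulo $T_b$. Since $\phi(T_b)$ has infinite order, $K_{\mathcal T}$ maps isomorphically onto the disc-pushing group.

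The same triangle relations show that a flip does not change $K_{\mathcal T}$. Every nontrivial simple loop is an edge of some triangulation, so Theorem \ref{thm:flip} gives $K=K_{\mathcal T}$.
\end{proof}

\subsection{Pushing the foot of a handle}

Let $S\subset\Sigma$ have type $(h,2)$ with $h\ge1$, and use the notation of \S\ref{sec:wh}. Let $E\subset\Gamma$ be generated by the elements $\cm{x,y}$ for all good pairs. It is invariant under $\Mod(S)$.

\begin{lemma}\label{lem:E}
We have $E\cap A=1$ and $E\subset\Gamma(S)$.
\end{lemma}

\begin{proof}
Fix a simple loop $\partial$ at $*$ parallel to $b'$. It cuts off a genus $h$ subsurface $Q\subset\oS$ with $*$ on its boundary. Choose $2h$ loops in $Q$ that pairwise cross at $*$ and cut $Q$ into a polygon; such loops come from gluing opposite sides of a $4h$-gon. They form a basis $B$ of $\pi$.

Since $T_b$ acts trivially on $E$, pushing defines a right action of $\pi$ on $E$, and this action is given by $\cm{x,y}^w=\cm{x^w,y^w}$. By \eqref{eq:conj} and (CS), Lemma \ref{lem:cube} applies with $p=\iota^{-1}\phi$ and $c(x,y)=\cm{x,y}$. Let $s\colon\pi'\to E$ be the resulting section. Its image is generated by the elements $\cm{x,y}^w$ with $x,y\in B$. These come from crossing pairs, so they lie in $\Gamma(S)$. It is therefore enough to prove that $s$ is onto.

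Call a good pair \emph{correct} if $s([x,y])=\cm{x,y}$. We show that all good pairs are correct. By \eqref{eq:id} and equivariance, a good pair is correct if its commutator is conjugate to the commutator of a correct pair or to the inverse of one. In particular, correctness does not depend on the order or the orientations of the loops.

Suppose we have a good list in which all pairs are correct, and we extend it to a good list by adding the third side $xy$ of a triangle with sides $x,y$ in the list. Then all pairs are still correct. For the pair $xy,z$ with $z\ne x,y$, this follows from (WH). For the other two pairs it follows from $[xy,y]=[x,y]^y$ and $[xy,x]=[y,x]$.

All pairs in $B$ are correct. Cutting triangles off the polygon one at a time extends $B$ to a triangulation of $Q$ in which all pairs of edges are correct. Flips preserve this property, so by Theorem \ref{thm:flip} every triangulation of $Q$ has it. Finally, any good pair in $\oS$ misses some simple loop parallel to $b'$, except at $*$, and that loop is conjugate to $\partial^{\pm1}$. After a push, the pair therefore lies in $Q$ and extends to a triangulation. So it is correct.
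\end{proof}

Thus $E$ is normal in $\Gamma(S)$. Write $\equiv$ for equality in $\Gamma(S)/E$.

\begin{lemma}\label{lem:pants}
If $c$, $c'$ and $b$ bound a pair of pants in $S$ and $c$ is nullhomologous, then $T_c\equiv T_{c',b}$.
\end{lemma}

\begin{proof}
We induct on the genus of the subsurface of $S$ bounded by $c$. In genus $1$, the word $T_cT_{b,c'}$ is one of the generators of $E$.

In higher genus, choose curves $c_1,c_2$ in this subsurface that bound subsurfaces of smaller genus and cobound a pair of pants with $c$. The two pairs of pants form a lantern with boundary $b,c_1,c_2,c'$. Take its interior curves to be $c,c_1',c_2'$, where $c_i'$ cuts off $b$ and $c_i$. Relation (L) expresses $T_{c_1}$ as the product, in some order, of
\[ T_{c_1',b}\equiv T_{c_1},\qquad T_{c,c_2}=T_cT_{c_2}^{-1},\qquad T_{c_2',c'}=T_{c_2',b}T_{b,c'}\equiv T_{c_2}T_{b,c'}. \]
Here we used induction, (F.3) and (F.4). The factors on the right involve disjoint curves, so they commute. Cancelling gives $T_cT_{b,c'}\equiv1$.
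\end{proof}

\begin{lemma}\label{lem:invariant}
Let $t$ be a separating twist in $S$, or a bounding pair map whose curves do not separate $S$. Then $f\cdot t\equiv t$ for every disc-pushing map $f$.
\end{lemma}

\begin{proof}
The group $\pi$ acts on $\Gamma(S)/E$ by pushing, so it suffices to treat a generating set of $\pi$.

Suppose $t=T_c$, and choose $c'$ as in Lemma \ref{lem:pants}. Then $c$ and $c'$ are the two sides of a separating simple loop at $*$, and $\pi$ is generated by the loops on either side of it. The loops on one side miss $c$, so they fix $T_c$. Those on the other side miss $c'$, so they fix $T_{c',b}\equiv T_c$.

Now suppose $t=T_{x,y}$. The curves $x,y$ bound a subsurface $S_1$ of positive genus that contains neither $b$ nor $b'$. Loops missing $S_1$ fix $t$. The surface $S_1$ deformation retracts to a union of simple arcs from a point of $y$ to a point of $x$. Hence $\pi$ is generated by the loops missing $S_1$ together with the simple loops that cross $y$ once and then $x$ once.

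Let $w$ be a loop of the latter kind. Pushing along $w$ takes $x$ and $y$ to their band sums $x^*$ and $y^*$ with $b$ along final segments of $w$. A regular neighborhood of the union of $x$, $y$, $b$ and the part of $w$ from $y$ to $b$ is a lantern. Its boundary curves are $y$, $x^*$, $b$ and a nullhomologous curve $c\subset S_1$. We may take its interior curves to be $x$, $y^*$ and a curve $c'$ cutting off $b$ and $c$. By (L), $T_c$ is the product in some order of $T_{x,y}$, $T_{y^*,x^*}$ and $T_{c',b}$. Now $T_{c',b}\equiv T_c$, and $T_c$ commutes with the other two factors. Therefore $T_{x,y}\equiv T_{x^*,y^*}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:handle}]
Let $S_0\subset S$ be a subsurface of type $(h,1)$ whose boundary $d$ cobounds a pair of pants with $b$ and $b'$. We first show that $\Gamma(S)=E\,\Gamma(S_0)$.

A bounding pair map on nullhomologous curves is a product of separating twists and their inverses by (F.4). If $x$ and $y$ separate $b$ from $b'$, then $T_{x,y}=T_{x,b}T_{b,y}$ is congruent to such a product by Lemma \ref{lem:pants}. So $\Gamma(S)/E$ is generated by the elements $t$ of Lemma \ref{lem:invariant}. The curves of such a $t$ do not separate $b$ from $b'$, so by \S\ref{sec:birman} a disc-pushing map carries them into $S_0$. By Lemma \ref{lem:invariant}, $t$ is congruent to an element of $\Gamma(S_0)$, as desired.

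Now suppose $e\gamma\in A$, with $e\in E$ and $\gamma\in\Gamma(S_0)$. The corresponding element of $\Mod(S)$ dies in $\Mod(\hS)$. Capping $b$ kills the image of $e$ and identifies $\Mod(S_0)$ with $\Mod(\oS)$. If $b$ and $b'$ are not isotopic in $\hS$, it follows that $\phi(\gamma)=1$, so $\gamma=1$ since $S_0$ is faithful. If they are isotopic, the same argument shows that $\gamma$ is a power of $T_d$, and $T_d\equiv T_{b',b}=1$ by Lemma \ref{lem:pants}. In both cases $e\gamma\in E\cap A=1$.
\end{proof}

\subsection{Commutators of simply intersecting pairs}

\begin{proof}[Proof of Proposition \ref{prop:sip}]
We must show that each generator $C_{x,y}$ lies in $\Gamma(\Sigma)$. Let $N$ be the lantern filled by $x$ and $y$. Choose the third interior curve $z$ so that $T_xT_yT_z$ is central in $\Mod(N)$. Then $T_xC_{x,y}T_x^{-1}=C_{y,z}$ as mapping classes, and hence as generators. The subgroup $\Gamma(\Sigma)$ is invariant under $\Mod(\Sigma)$. So (F.5) and (F.2) finish the proof whenever one of $x,y,z$ is homologous to a curve of $\Sigma$ outside the interior of $N$.

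This happens if a boundary curve of $N$ is nullhomologous. It also happens if some component of $\Sigma\setminus N$ contains exactly one component of $\partial\Sigma$ and meets $N$ along exactly two curves. Assume neither holds. We find a subsurface $S\supset N$ of type $(h,2)$ that shares a boundary curve $b$ with $N$.
\begin{itemize}
\item Suppose $\partial\Sigma$, which may be empty, lies in one component $R$ of $\Sigma\setminus N$. Let $b$ be a curve along which $R$ meets $N$. It is nonseparating, since it is not nullhomologous. Join $b$ to each component of $\partial\Sigma$ by disjoint arcs in $R$. Let $S$ be the complement of a neighborhood in $R$ of $b$, $\partial\Sigma$ and these arcs.
\item Otherwise $n=2$, and two components of $\Sigma\setminus N$ meet $\partial\Sigma$. One of them meets $N$ along at most two curves, and hence along a single curve $b$. Let $S$ be its complement.
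\end{itemize}
In both cases $h\ge1$, since an annulus contains no lantern. By \S\ref{sec:wh}, $C_{x,y}$ is one of the generators of the group $E$ for $S$. It lies in $\Gamma(\Sigma)$ by Lemma \ref{lem:E}.
\end{proof}

\section{Lifting cycles: the proof of Proposition \ref{prop:cycles}}\label{sec:cycles}

\subsection{Standard cycles}

We consider lattices $M$ of two kinds. Either $M$ is unimodular, or $M=U\oplus\Z e$ with $U$ unimodular and $e$ orthogonal to all of $M$. In the second case we call $M$ \emph{degenerate}.

For a primitive vector $v$, with $v\ne\pm e$ in the degenerate case, put $M_v=v^\perp/\Z v$. This lattice is of the same kind as $M$. In the degenerate case, to see this write $v=ma+le$ with $a\in U$ primitive and $m\neq0$. Then $v^\perp=U_0\oplus\Z a\oplus\Z e$ with $U_0$ unimodular, and $(\Z a\oplus\Z e)/\Z v\cong\Z$.

We use augmented simplicial chains on $Y(M)$. Oriented simplices are written $(v_0,\dots,v_k)$, and $*$ now denotes the join of chains.

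\begin{definition}
For an edge $\{x,y\}$, put $\tau(x,y)=(x,y)+(y,x+y)+(x+y,x)$. An \emph{additive cycle} is a cycle $\tau(x,y)$ or $\tau(x,y)*\big((u)-(u')\big)$, where $u$ and $u'$ lie in the link of $\{x,y\}$. An \emph{octahedron} is a cycle
\[ \big((a_0)-(b_0)\big)*\dots*\big((a_k)-(b_k)\big), \]
where $\omega(a_i,b_i)=1$ and the planes spanned by the pairs $a_i,b_i$ are mutually orthogonal. For $k=-1$ this is the empty simplex. A cycle is \emph{standard} if it is additive, or if $M$ is unimodular and it is an octahedron.
\end{definition}

\begin{lemma}\label{lem:standard}
For $-1\le k\le2$, the group $\widetilde{\HH}_k(Y(M))$ is generated by standard cycles.
\end{lemma}

\begin{proof}
We induct on $k$, and for each $k$ we treat degenerate lattices first. The case $k=-1$ holds because $Y(M)$ is nonempty when $M$ is degenerate. Let $k\ge0$ and $M\ne0$. Call two chains \emph{congruent} if they differ by a combination of boundaries and standard cycles.

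Choose a linear map $r\colon M\to\Z$ as follows. If $M$ is degenerate, $r$ is the $e$-coordinate. If $M$ is unimodular, $r=\omega(a,\cdot)$ for some primitive $a$. Well-order the vertices by increasing $|r|$, breaking ties arbitrarily, except that in the degenerate case $e$ comes first among the vertices with $|r|=1$.

We show that each $k$-cycle $z$ is congruent to $0$ by induction on its greatest vertex $v$. If $M$ is degenerate and $v\le e$, then $z$ lies in the cone $e*Y(U)$ and is a boundary. If $M$ is unimodular and $r(v)=0$, then $z$ lies in $Y(a^\perp)$, and $a^\perp$ is degenerate. So assume neither holds, and put $R=|r(v)|>0$.

Let $D$ be the full subcomplex of the link of $v$ on the vertices less than $v$. Call a chain \emph{lower} if all its vertices are less than $v$. Then $z$ is the sum of a lower chain and $v*\zeta$, where $\zeta$ is a $(k-1)$-cycle in $D$. It suffices to show that $v*\zeta$ is congruent to a lower chain, as $\zeta$ runs over generators for the $(k-1)$-cycles of $D$.

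\medskip\noindent\emph{Step 1: generators for the cycles of $D$.}
Consider the projection $p\colon D\to Y(M_v)$. A set of vertices of $D$ is a simplex exactly when $p$ maps it bijectively onto a simplex. The fiber over a vertex consists of the vertices $w+jv$, where $w$ is a fixed lift and $j$ runs over an interval of integers. Indeed, it contains all lifts with $|r|<R$ and none with $|r|>R$. By division with remainder, it is nonempty.

Choosing one vertex in each fiber thus gives a simplicial section $\sigma$ of $p$. Moving a vertex of a cycle one step along its fiber changes the cycle by one of the form
\[ \pm\big((w)-(w+v)\big)*\zeta', \tag{$\dagger$} \]
where $w,w+v\in D$ and $\zeta'$ is a $(k-2)$-cycle in the link of $w$ in $D$. So every cycle $\zeta$ agrees with $\sigma p(\zeta)$ modulo cycles $(\dagger)$. Apply the inductive hypothesis to $p(\zeta)$. We find that the $(k-1)$-cycles of $D$ are generated by boundaries, the cycles $(\dagger)$, and one lift of each standard $(k-1)$-cycle of $Y(M_v)$. We are free to choose these lifts separately.

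\medskip\noindent\emph{Step 2: boundaries and the cycles $(\dagger)$.}
If $\zeta=\partial\xi$ in $D$, then $v*\zeta=\xi-\partial(v*\xi)$ is congruent to the lower chain $\xi$. For $(\dagger)$ we have
\[ v*\big((w)-(w+v)\big)*\zeta'=\tau(v,w)*\zeta'-(w,w+v)*\zeta'. \]
Since $k\le2$, the first term on the right is a combination of additive cycles. The second is lower.

\medskip\noindent\emph{Step 3: lifts of standard cycles.}
A standard cycle of dimension $k-1\le1$ is an octahedron or has the form $\tau(\bar x,\bar y)$. Lift an octahedron by choosing any lifts of its vertices to $D$. To lift $\tau(\bar x,\bar y)$, choose lifts $x,y$ with $0\le r(x)<R$ and $-R<r(y)\le0$. Then $|r(x+y)|<R$, so $\tau(x,y)$ lies in $D$. Call the lift $\zeta$ in either case. It is enough to find a vertex $v'<v$ such that $\big((v)-(v')\big)*\zeta$ is standard up to sign, for then $v*\zeta$ is congruent to the lower chain $v'*\zeta$.

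Suppose $M$ is unimodular. The vectors $a_i,b_i$, or the vectors $x,y$, together with $v$ form part of a basis of $M$. So some $v'$ is orthogonal to all vertices of $\zeta$ and satisfies $\omega(v,v')=1$. After adding a multiple of $v$, we may assume $|r(v')|<R$. If $\zeta$ is an octahedron, then so is $\big((v)-(v')\big)*\zeta$. If $\zeta=\tau(x,y)$, then $v'$ lies in the link of $\{x,y\}$, because $\omega(v,\cdot)$ kills $x$ and $y$ and takes the value $1$ on $v'$. So we get an additive cycle.

Suppose $M$ is degenerate. Then $M_v$ is degenerate, so $\zeta=\tau(x,y)$, and we only need a vertex $v'<v$ in the link of $\{x,y\}$. If $r(x)\ne0$, then one of $v\pm x$ works, and similarly if $r(y)\ne0$. Otherwise $x,y\in U$ and we take $v'=e$.
\end{proof}

\subsection{Realizing standard cycles by curves}

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
By Lemma \ref{lem:standard}, it suffices to lift each standard cycle in $Y(\HH_1(\Sigma_h))$ to a cycle in $X_h$. Note that disjoint curves with linearly independent homology classes form a simplex of $X_h$.

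The vertices of an octahedron extend to a symplectic basis. Realizing this basis by a geometric symplectic basis lifts the octahedron.

For an additive cycle, realize $x$ and $y$ by disjoint curves $\alpha$ and $\beta$. A suitable band sum of $\alpha$ and $\beta$ represents $x+y$, and the three curves bound a pair of pants $P$ with connected complement. They give a lift of $\tau(x,y)$. Now let $u$ lie in the link of $\{x,y\}$. Then $u$ is primitive in $\langle x,y\rangle^\perp/\langle x,y\rangle$, which is the homology of the surface obtained by capping off the complement of $P$. So $u$ is represented modulo $\langle x,y\rangle$ by a nonseparating curve in the complement of $P$. Band sums with $\alpha$ and $\beta$, from either side of this curve, change its class by $\pm x$ and $\pm y$ and keep it nonseparating. Hence $u$ itself is represented by a curve disjoint from $P$. Doing the same for $u'$ lifts $\tau(x,y)*\big((u)-(u')\big)$.
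\end{proof}

\end{document}
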